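\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Algebras stably equivalent to a quantum complete intersection]
{On algebras stably equivalent to a quantum complete intersection of
dimension $p^2$ and a case of the abelian defect group conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kessar's theorem that a block with defect group
$C_3\times C_3$ is Morita equivalent to its Brauer correspondent whenever the
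latter has only one simple module. The proof starts from Rouquier's stable
equivalence and corrects it by an explicit bimodule. It needs no classification
of algebras, no calculation of automorphism groups and no character theory, and
it applies unchanged to $C_p\times C_p$ for every odd prime $p$.
\end{abstract}

\maketitle

\section{Introduction}

Brou\'e's abelian defect group conjecture \cite{Br} predicts a derived
equivalence between a block with abelian defect groups and its Brauer
correspondent. For defect groups $C_p\times C_p$, Rouquier \cite{Ro1}
constructed a stable equivalence of Morita type between the two blocks. Kessar
\cite{Ke} deduced from it that the blocks are Morita equivalent when $p=3$ and
the Brauer correspondent is non-nilpotent with one simple module. We give a
short proof of her result \cite[Theorem 1.1]{Ke}. The value of $p$ plays no
role in the argument, so we state the result as follows.

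\begin{Theorem}\label{blocks}
Let $k$ be an algebraically closed field of odd characteristic $p$, let $G$ be
a finite group, and let $A$ be a block of $kG$ with defect group
$P\cong C_p\times C_p$. If the Brauer correspondent $C$ of $A$ in $kN_G(P)$ has
only one simple module up to isomorphism, then the $k$-algebras $A$ and $C$ are
Morita equivalent.
\end{Theorem}

The basic algebra of $C$ is known to be a quantum complete intersection. As in
\cite{Ke}, this fact and Rouquier's stable equivalence reduce Theorem
\ref{blocks} to a statement about algebras.

\begin{Theorem}\label{algebras}
Let $k$ be an algebraically closed field of characteristic $p>0$, let
$q\in k^\times$, and set
$$B=k\langle X,Y\rangle/\langle X^p,\ Y^p,\ YX-qXY\rangle .$$
If an indecomposable self-injective $k$-algebra $A$ is stably equivalent of
Morita type to $B$, then the basic algebra of $A$ is isomorphic to $B$.
\end{Theorem}

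This contains \cite[Theorem 1.2]{Ke}, where $p=3$, $q=-1$, and $A$ is assumed
to be local and symmetric of dimension $9$ with $Z(A)\cong Z(B)$. The proof in
\cite{Ke} sorts such algebras into families by generators and relations, and
distinguishes $B$ from the others by its outer automorphism group. The extra
assumptions on $A$ are verified for blocks by a perfect isometry of Puig and
Usami \cite{PU}. None of these steps is used here.

Our proof runs as follows. Let $M$ be the $A$-$B$-bimodule giving the stable
equivalence, and let $U$ be the $B$-module corresponding to a simple $A$-module
$S$. First, by semicontinuity of rank, rescaling $X$ and $Y$ does not change
the isomorphism type of $U$. Second, this invariance allows us to let $B$ act
diagonally on $W=U\otimes_kB$, so that $W$ is a bimodule with
$W\otimes_Bk\cong U$. Finally, after removing a projective summand from
$M\otimes_BW$ we are left with an $A$-$B$-bimodule which is free of rank one
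over $B$. The action of $A$ on it is the required isomorphism.

\begin{Remarks}
(i) For general $p$, in the situation of Theorem \ref{blocks}, Kessar and
Linckelmann \cite{KL} showed that $A$ has one simple module, and Benson, Kessar
and Linckelmann \cite{BKL} bounded the number of generators of its basic
algebra. Using the classification of finite simple groups, Jiang, Zhang and
Zhou \cite{JZZ} have recently shown that all blocks with abelian defect groups
and one simple module are inertial. Together with \cite{KL}, this also gives
Theorem \ref{blocks}, even over a complete discrete valuation ring. Our
argument works over $k$ only, but does not depend on the classification. We
have not found Theorem \ref{algebras} in this generality in the literature.

(ii) The removal of projective summands (Lemma \ref{strip}), and the idea of
correcting a stable equivalence by a diagonal tensor product, go back to
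Linckelmann's work on self-injective algebras and $p$-groups \cite{Li1}.
Proposition \ref{torus} is modelled on Rouquier's transfer of automorphisms and
gradings through stable equivalences \cite{Ro2}, on which \cite{Ke} also
relies. We need it for one module only, and there a direct proof is short.
Invariance of modules under rescaling is used by Xia \cite{Xia} for a different
problem on quantum complete intersections. The formulas (\ref{diag}) are the
familiar coproduct formulas for quantum linear spaces (see \cite{AS}).
\end{Remarks}

\section{Background results on self-injective algebras}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$,
algebras and modules are finite dimensional over $k$, and $\otimes$ means
$\otimes_k$. We use the Krull--Schmidt theorem and the following standard
facts. Projective modules over a local algebra are free. Simple modules over a
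basic algebra have dimension one. The left and right socles of a self-injective
algebra coincide, and its indecomposable projective modules have simple socles.
A tensor product of self-injective algebras is self-injective.

A stable equivalence of Morita type between algebras $A$ and $B$ is given by an
$A$-$B$-bimodule $M$ and a $B$-$A$-bimodule $N$, both projective on either
side, such that $M\otimes_BN\cong A\oplus R$ and $N\otimes_AM\cong B\oplus R'$
as bimodules, where $R$ and $R'$ are projective bimodules. The existence of
such an equivalence depends only on the Morita equivalence classes of $A$ and
$B$.

In this section $A$ is a basic self-injective algebra. We write
$1=e_1+\dots+e_l$ as a sum of orthogonal primitive idempotents of $A$, and let
$z_i$ span $\Soc(Ae_i)$. The two lemmas below are well known (compare
\cite{Li1}).

\begin{Lemma}\label{rank}
The multiplicity of $Ae_i$ as a direct summand of an $A$-module $V$ is
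$\dim_k(z_iV)$.
\end{Lemma}

\begin{proof}
We may assume that $V$ is indecomposable. If $z_iv\neq0$ for some $v\in V$,
then the map $Ae_i\to V$, $a\mapsto av$, is injective, since it is non-zero on
the simple socle. It splits because $Ae_i$ is an injective module, so
$V\cong Ae_i$. On the other hand $z_iJ(A)=0$, so
$z_iAe_i=z_i(e_iAe_i)=kz_i$ has dimension one.
\end{proof}

\begin{Lemma}\label{strip}
Let $B$ be a local self-injective algebra and let $L$ be an $A$-$B$-bimodule
which is free as a right $B$-module. Suppose that $L\otimes_Bk\cong V\oplus Q$
as $A$-modules, with $Q$ projective. Then the bimodule $L$ has a direct summand
$L'$ such that $L'\otimes_Bk\cong V$.
\end{Lemma}

\begin{proof}
Let $\omega$ span $\Soc(B)$. As $L$ is free over $B$, right multiplication by
$\omega$ induces an isomorphism of $A$-modules from $L\otimes_Bk=L/LJ(B)$ onto
$L\omega$. Hence $\dim_k(z_iL\omega)\geq\dim_k(z_iQ)$ for all $i$. The algebra
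$A\otimes B^{\op}$ is basic and self-injective. Its indecomposable projective
modules are the bimodules $Ae_i\otimes B$, with socles spanned by
$z_i\otimes\omega$. Lemma \ref{rank}, applied to $A$ and to $A\otimes B^{\op}$,
therefore gives $L\cong L'\oplus(Q\otimes B)$ for some bimodule $L'$. Now apply
$-\otimes_Bk$ and cancel $Q$.
\end{proof}

\section{Rescaling and the diagonal action}

From now on $B$ is the algebra of Theorem \ref{algebras}. It is local, with
basis $\{X^iY^j : 0\leq i,j<p\}$. It is self-injective, since the coefficient
of $X^{p-1}Y^{p-1}$ is a Frobenius form. We also write $X$ and $Y$ for the
operators by which these elements act on a left $B$-module. This section is
concerned with the following situation.

\begin{Hypothesis}\label{hyp}
The algebra $A$ is basic and self-injective, the bimodules $M$ and $N$ give a
stable equivalence of Morita type between $A$ and $B$, $S$ is a simple
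$A$-module, and $U=N\otimes_AS$.
\end{Hypothesis}

Under this hypothesis,
\begin{equation}\label{MU}
M\otimes_BU\cong S\oplus Q,
\end{equation}
where $Q=R\otimes_AS$ is a projective $A$-module. Since $B\otimes B^{\op}$ is
local, there is also an integer $s\geq 0$ such that
\begin{equation}\label{NM}
N\otimes_AM\cong B\oplus(B\otimes B)^s .
\end{equation}

\begin{Proposition}\label{torus}
Assume Hypothesis \ref{hyp}. There exist $g,h\in\GL(U)$ such that
$$gh=hg,\qquad gX=Xg,\qquad gY=q^{-1}Yg,\qquad hX=qXh,\qquad hY=Yh.$$
\end{Proposition}

\begin{proof}
Let $T=k^\times\times k^\times$. For $t=(\lambda,\mu)\in T$, let $U_t$ be the
$B$-module with underlying space $U$ on which the two generators act as
$\lambda X$ and $\mu Y$. We first show that $U_t\cong U$ for all $t$ in a
non-empty open subset of $T$.

Choose a basis of the free right $B$-module $M$, with $d$ elements say. Each
$a\in A$ acts on $M$ by a $d\times d$ matrix over $B$. Hence $a$ acts on
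$M\otimes_BU_t$, identified with the vector space $U^d$, by a linear map which
depends polynomially on $t$. A lower bound on the rank of a matrix is an open
condition. So the set $\mathcal{O}$ of those $t\in T$ for which
$$\dim_k\bigl(a(M\otimes_BU_t)\bigr)\geq\dim_k\bigl(a(M\otimes_BU)\bigr)
\quad\text{for all } a\in\{e_1,\dots,e_l,z_1,\dots,z_l\}$$
is open, and it contains $(1,1)$. Let $t\in\mathcal{O}$. By (\ref{MU}) and
Lemma \ref{rank}, the inequalities for the $z_i$ show that
$M\otimes_BU_t\cong S'\oplus Q$ for some module $S'$. Then
$\dim_k(S')=\dim_k(S)=1$, and the inequalities for the $e_i$ force $S'\cong S$.
Thus $M\otimes_BU_t\cong M\otimes_BU$. Applying $N\otimes_A-$ and using
(\ref{NM}), we get $U_t\oplus B^n\cong U\oplus B^n$ with $n=s\dim_k(U)$. Hence
$U_t\cong U$.

Now consider the closed subgroup
$$H=\{((\lambda,\mu),f) \, : \, fX=\lambda Xf,\ fY=\mu Yf\}$$
of $T\times\GL(U)$. It consists of the pairs $(t,f)$ such that $f:U\to U_t$ is
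an isomorphism. Its image in $T$ is thus a subgroup containing $\mathcal{O}$,
and so equals $T$, as $T$ is connected. A surjective morphism of linear
algebraic groups maps a maximal torus onto a maximal torus
\cite[Proposition 7.4B, Corollary 21.3C]{Hum}. So some torus in $H$ maps onto
$T$. In this torus choose elements $((1,q^{-1}),g)$ and $((q,1),h)$. They
commute, and so $g$ and $h$ are as required.
\end{proof}

\begin{Proposition}\label{bimodule}
Assume Hypothesis \ref{hyp}. There is a $B$-$B$-bimodule $W$, free on either
side, such that $W\otimes_Bk\cong U$.
\end{Proposition}

\begin{proof}
Let $W$ be the free right $B$-module $U\otimes B$. With $g$ and $h$ as in
Proposition \ref{torus}, define two endomorphisms of this right module by
\begin{equation}\label{diag}
x=X\otimes1+g\otimes X,\qquad y=Y\otimes1+h\otimes Y .
\end{equation}
The two summands of $x$ commute and $k$ has characteristic $p$, so
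$x^p=X^p\otimes1+g^p\otimes X^p=0$. In the same way $y^p=0$. Moreover,
\begin{align*}
yx&=YX\otimes1+Yg\otimes X+hX\otimes Y+hg\otimes YX\\
  &=q\,(XY\otimes1+gY\otimes X+Xh\otimes Y+gh\otimes XY)=qxy .
\end{align*}
So $W$ is a bimodule, with $X$ and $Y$ acting on the left as $x$ and $y$. The
maps $g\otimes X$ and $h\otimes Y$ have images in $U\otimes J(B)=WJ(B)$, whence
$W\otimes_Bk\cong U$.

For $u\in U$ and $0\leq i,j<p$ we have
$$x^iy^j(u\otimes1)\ \in\ g^ih^ju\otimes X^iY^j+
\sum_{i'+j'<i+j}U\otimes X^{i'}Y^{j'} .$$
As $g$ and $h$ are invertible, induction on $i+j$ shows that $U\otimes1$
generates $W$ as a left $B$-module. Since $\dim_k(W)=\dim_k(U)\dim_k(B)$, this
left module is free.
\end{proof}

\section{Proof of Theorem \ref{algebras} and Theorem \ref{blocks}}

\begin{proof}[Proof of Theorem \ref{algebras}]
We may assume that $A$ is basic. Let $S$ be any simple $A$-module, let $M$,
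$N$, $U$ be as in Hypothesis \ref{hyp}, and let $W$ be as in Proposition
\ref{bimodule}. Set $L=M\otimes_BW$. As a left $A$-module $L$ is a direct sum
of copies of $M$, hence projective. As a right $B$-module it is a direct sum of
copies of $W$, hence free. By (\ref{MU}),
$$L\otimes_Bk\cong M\otimes_BU\cong S\oplus Q .$$
Lemma \ref{strip} gives a direct summand $L'$ of $L$ with
$L'\otimes_Bk\cong S$. Thus $L'$ is projective as a left $A$-module, and free
of rank $\dim_k(S)=1$ as a right $B$-module.

Apply the exact functor $L'\otimes_B-$ to a composition series of $B$. This
shows that every composition factor of the non-zero projective $A$-module $L'$
is isomorphic to $S$. The same is then true of the projective cover of $S$,
which is a summand of $L'$. As $S$ was arbitrary, $e_jAe_i=0$ whenever
$i\neq j$. Since $A$ is indecomposable, it follows that $A$ is local. So $L'$
is a free, and in particular faithful, left $A$-module. The action of $A$ on
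$L'$ is therefore an injective algebra homomorphism
$$\varphi:A\longrightarrow\End_{B^{\op}}(L')\cong B .$$

It remains to compare dimensions. Let $m$ be the rank of $M$ as a free left
$A$-module, and let $r$ be the rank of $N$ as a free left $B$-module. Taking
ranks of left $B$-modules in (\ref{NM}) gives $mr=1+sp^2$, so $m$ is prime to
$p$. As $M$ is a free right $B$-module, $p^2$ divides
$\dim_k(M)=m\dim_k(A)$. Hence $p^2=\dim_k(B)$ divides $\dim_k(A)$, and
$\varphi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}]
We quote two published results, which for $p=3$ are also the starting point of
\cite{Ke}. Both are recalled in the present generality in
\cite[Section 1]{BKL}.

(a) A block with defect group $C_p\times C_p$ is stably equivalent of Morita
type to its Brauer correspondent. This is due to Rouquier \cite{Ro1}; see also
\cite[Theorem A.2]{Li2}.

(b) A block with normal defect group $C_p\times C_p$ and one simple module is
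Morita equivalent to $k\langle X,Y\rangle/\langle X^p,Y^p,YX-qXY\rangle$ for
some $q\in k^\times$. Indeed, its inertial quotient is abelian by
\cite[Proposition 5.2]{KL}, and its basic algebra is then given by Holloway and
Kessar \cite{HK}, building on K\"ulshammer's structure theorem \cite{Ku}. For
$p=3$ one has $q=1$ if the block is nilpotent and $q=-1$ otherwise.

By (b), $C$ is Morita equivalent to an algebra $B$ as in Theorem
\ref{algebras}. By (a), $A$ is stably equivalent of Morita type to $B$. Being a
block, $A$ is indecomposable and self-injective. So by Theorem \ref{algebras},
$A$ is Morita equivalent to $B$, and hence to $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N.~Andruskiewitsch and H.-J.~Schneider, Lifting of quantum linear
spaces and pointed Hopf algebras of order $p^3$, {\it J. Algebra} {\bf 209}
(1998), 658--691.

\bibitem{BKL} D.~J.~Benson, R.~Kessar and M.~Linckelmann, On blocks of defect
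two and one simple module, and Lie algebra structure of $HH^1$,
{\it J. Pure Appl. Algebra} {\bf 221} (2017), 2953--2973; arXiv:1604.04437.

\bibitem{Br} M.~Brou\'e, Isom\'etries parfaites, types de blocs, cat\'egories
d\'eriv\'ees, {\it Ast\'erisque} {\bf 181--182} (1990), 61--92.

\bibitem{HK} M.~Holloway and R.~Kessar, Quantum complete rings and blocks with
one simple module, {\it Q. J. Math.} {\bf 56} (2005), 209--221.

\bibitem{Hum} J.~E.~Humphreys, {\it Linear Algebraic Groups}, Graduate Texts in
Mathematics 21, Springer, 1981.

\bibitem{JZZ} F.~Jiang, K.~Zhang and Y.~Zhou, Blocks with a single automorphism
orbit of irreducible Brauer characters, arXiv:2604.09161.

\bibitem{Ke} R.~Kessar, On blocks stably equivalent to a quantum complete
intersection of dimension $9$ in characteristic $3$ and a case of the abelian
defect group conjecture, {\it J. London Math. Soc. (2)} {\bf 85} (2012),
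491--510.

\bibitem{KL} R.~Kessar and M.~Linckelmann, On stable equivalences and blocks
with one simple module, {\it J. Algebra} {\bf 323} (2010), 1607--1621.

\bibitem{Ku} B.~K\"ulshammer, Crossed products and blocks with normal defect
groups, {\it Comm. Algebra} {\bf 13} (1985), 147--168.

\bibitem{Li1} M.~Linckelmann, Stable equivalences of Morita type for
self-injective algebras and $p$-groups, {\it Math. Z.} {\bf 223} (1996),
87--100.

\bibitem{Li2} M.~Linckelmann, Trivial source bimodule rings for blocks and
$p$-permutation equivalences, {\it Trans. Amer. Math. Soc.} {\bf 361} (2009),
1279--1316.

\bibitem{PU} L.~Puig and Y.~Usami, Perfect isometries for blocks with abelian
defect groups and Klein four inertial quotients, {\it J. Algebra} {\bf 160}
(1993), 192--225.

\bibitem{Ro1} R.~Rouquier, Block theory via stable and Rickard equivalences,
in {\it Modular representation theory of finite groups (Charlottesville, VA,
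1998)}, de Gruyter, Berlin, 2001, 101--146.

\bibitem{Ro2} R.~Rouquier, Automorphismes, graduations et cat\'egories
triangul\'ees, {\it J. Inst. Math. Jussieu} {\bf 10} (2011), 713--751;
arXiv:1008.1971.

\bibitem{Xia} W.~Xia, The Auslander--Reiten conjecture for quantum complete
intersections, arXiv:2609.24007.

\end{thebibliography}

\end{document}
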